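\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Le}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}

\newcommand{\De}{\Delta}
\newcommand{\p}{\partial}
\newcommand{\Link}{\operatorname{Link}}
\newcommand{\CAT}{\operatorname{CAT}}

\begin{document}

\title{A short proof of Mostow rigidity for Fuchsian buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xie proved that a homeomorphism between the boundaries of two Fuchsian
buildings is induced by an isomorphism as soon as it preserves the
combinatorial cross ratio almost everywhere, and he deduced Mostow rigidity.
We give a short proof that makes no case distinction on the shape of the
chambers. It shows that it is enough for the homeomorphism to preserve the
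pairs of endpoints of walls.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By Mostow's theorem, a closed hyperbolic manifold of dimension at least three
is determined by its fundamental group. This paper is about the corresponding
statement for Fuchsian buildings. These are $\CAT(-1)$ polygonal complexes
whose apartments are hyperbolic planes, tiled by the reflected copies of a
compact polygon, and which branch along every edge (see Section~\ref{pre}).

\begin{Th}[Xie \cite{X1,X2}]\label{mostow}
If a group $G$ acts properly and cocompactly on two Fuchsian buildings $\De_1$
and $\De_2$, then there is a $G$-equivariant isomorphism $\De_1\to\De_2$. If
the chambers of both buildings are normal, it is an isometry.
\end{Th}

Here a polygon is \emph{normal} if some inscribed circle touches all its sides.

Theorem~\ref{mostow} was first proved for right-angled buildings by Bourdon
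\cite{Bo1}. Both he and Xie follow a two-step scheme of Sullivan \cite{S}. The
first step, carried out by Bourdon \cite{Bo1,Bo2}, is to show that the
equivariant boundary map preserves the combinatorial cross ratio. The second
step is the main result of \cite{X1}.

\begin{Th}[Xie]\label{main}
Every homeomorphism $h:\p\De_1\to\p\De_2$ between boundaries of Fuchsian
buildings that preserves the combinatorial cross ratio almost everywhere is the
boundary map of an isomorphism $\De_1\to\De_2$.
\end{Th}

This is also the geometric part of the proof of quasi-isometric rigidity in
\cite{X2}. The only proof of it that we know of is Xie's. It studies pairs of
geodesics in the $1$-skeleton, rests on an analysis of the triangles and
quadrilaterals in the $1$-skeleton, and treats separately the chambers that are
not right triangles, the $(2,3,8)$ triangle, and the other right triangles
\cite[Sections 5--10]{X1}. We need none of this, and we do not use the
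Feit--Higman theorem.

A \emph{wall} is a geodesic line contained in the $1$-skeleton. We say that $h$
\emph{preserves walls} if, for all $\xi\ne\eta$, the line $\xi\eta$ is a wall
exactly when $h(\xi)h(\eta)$ is. Bourdon and Xie observed that the map in
Theorem~\ref{main} has this property. We show that nothing more is needed.

\begin{Th}\label{walls}
Every homeomorphism $h:\p\De_1\to\p\De_2$ that preserves walls is the boundary
map of an isomorphism $\De_1\to\De_2$.
\end{Th}

The idea is to follow the whole boundary circle of an apartment $A$ instead of
two geodesics at a time. On the circle $\gamma=h(\p A)$, every endpoint of a
wall is joined by a wall to \emph{exactly one} other point of $\gamma$. Project
$\gamma$ to the link of a vertex. Two points that project to opposite vertices
of the link are joined by a wall. So if the projection contains a circuit, then
the circuit has length $2\pi$, and $\gamma$ runs through it once and goes
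nowhere else. This situation spreads from vertex to vertex and produces an
apartment $A'$ with boundary $\gamma$. Next we show, by an argument in the
plane, that $h$ conjugates the reflections of $A$ to those of $A'$. This gives
an isomorphism $A\to A'$. Finally these isomorphisms are glued together.

Some ingredients are borrowed. The detection of walls is from
\cite[Lemma 2.4.8]{Bo1} and \cite[Section 3.4]{X1}. Filling a circle by looking
at its projections to links is the idea behind the support sets of
\cite[Section 10.1]{X1}, where it is applied to triangles and quadrilaterals
and an observation of Kleiner is credited. The gluing is done as in
Constantine--Lafont \cite[Section 3]{CL}, using an approximation of apartments
due to Hersonsky--Paulin \cite[Lemma 2.10]{HP}. We prove what we need of all
three, so the proofs of Theorems~\ref{main} and~\ref{walls} assume only
textbook facts on buildings and $\CAT(-1)$ spaces.

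Section~\ref{pre} collects these facts, and Section~\ref{cross} reduces
Theorem~\ref{main} to Theorem~\ref{walls}. Sections~\ref{image},
\ref{plane} and~\ref{glue} contain the three parts of the proof of
Theorem~\ref{walls}. In Section~\ref{group} we deduce Theorem~\ref{mostow}. For
completeness that section includes a proof of the form of Bourdon's step that
we use.

\section{Fuchsian buildings}\label{pre}

In this section we fix notation and record two simple observations. References
for the standard material are \cite{AB,Bo2,BH,R}.

\subsection{Definition and standard facts}

Let $R\subset\mathbb H^2$ be a compact convex polygon with sides labeled
$1,\dots,k$ and with angles of the form $\pi/m$, where $m\geq 2$ is an integer.
Repeated reflection in the sides gives a labeled tessellation $A_R$ of
$\mathbb H^2$. A \emph{Fuchsian building} is a connected labeled complex $\De$
made of copies of $R$, the \emph{chambers}, together with a family of
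subcomplexes isomorphic to $A_R$, the \emph{apartments}, such that:
\begin{itemize}
\item any two chambers lie in an apartment;
\item two apartments with a common chamber are related by a labeled isomorphism
fixing their intersection;
\item every edge labeled $i$ lies in exactly $q_i+1$ chambers, where
$2\le q_i<\infty$.
\end{itemize}
We use the maximal family of apartments, which consists of all subcomplexes
isomorphic to $A_R$ as labeled complexes.

An \emph{isomorphism} of buildings, or of apartments, is a bijection of cells
that respects incidence. It need not respect labels. We realize it by the
homeomorphism that is linear on the edges and on the segments from the center
of mass of each chamber to its boundary. Groups act by automorphisms. The
symbol $\p$ always denotes the ideal boundary, and $xy$ is the geodesic from
$x$ to $y$.

The walls in an apartment $A$ are the mirrors of a cocompact reflection group
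$W_A$. They form a locally finite family, their endpoints are dense in $\p A$,
and any two points of $\p A$ are strictly separated by one of them. Each bounds
two closed \emph{half-apartments} of $A$. We shall use the following facts.

\begin{itemize}
\item[(B1)] $\De$ is a proper $\CAT(-1)$ space and apartments are convex. Every
line lies in an apartment, and so does the union of a chamber and a ray
starting in it. In particular a ray that starts along an edge is part of a
wall.
\item[(B2)] At a vertex $w$ of angle $\pi/m$, the link $\Link(w)$ is a
generalized $m$-gon with edges of length $\pi/m$. We identify its edges with
the chambers at $w$. Its circuits have length at least $2\pi$, and any two
edges lie on a circuit of length $2\pi$. Vertices at distance $\pi$ are called
\emph{opposite}; they have the same valence. The map
$\log_w:\p\De\to\Link(w)$ that sends $\zeta$ to the direction of $w\zeta$ is
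continuous. If $\log_w\xi$ and $\log_w\eta$ are opposite vertices, then
$\xi\eta$ is a wall through $w$.
\item[(B3)] If a chamber $D$ has an edge on the wall bounding a half-apartment
$H$, then $H\cup D$ lies in an apartment. This is a case of Tits' extension
theorem \cite[Theorem 3.6]{R}.
\item[(B4)] For a chamber $C$ of an apartment $A$ there is a label-preserving
$1$-Lipschitz retraction $\rho:\De\to A$ that is an isomorphism on every
apartment containing $C$. Let chambers $X,Y\subset A$ share an edge labeled $i$
whose wall separates $Y$ from $C$. Then each chamber over $X$ is adjacent to
exactly $q_i$ chambers over $Y$, and each chamber over $Y$ to exactly one over
$X$.
\end{itemize}

\subsection{Singular points}

A point of $\p\De$ is \emph{singular} if it is an endpoint of a wall, and
\emph{regular} otherwise.

\begin{Le}\label{sing}
\emph{(1)} Two asymptotic rays in $\De^{(1)}$ share a subray.

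\emph{(2)} For a ray $c$ in an apartment $A$, with endpoint $\xi$, the following
are equivalent: \emph{(a)} $\xi$ is singular; \emph{(b)}
$d(c(t),\De^{(1)})\to0$; \emph{(c)} $\xi$ is an endpoint of exactly one wall
of~$A$.
\end{Le}

\begin{proof}
In a $\CAT(-1)$ space the distance between suitably parametrized asymptotic
rays tends to $0$. This gives (a)$\Rightarrow$(b). It also gives (1), because
the midpoint of an edge is at a definite distance from all other edges. The
implication (c)$\Rightarrow$(a) is trivial.

Assume (b). In the unit tangent bundle $T^1A$, any limit of $W_A$-translates of
vectors $\dot c(t_n)$ with $t_n\to\infty$ is tangent to a line in $A^{(1)}$. By
cocompactness, $\dot c(t)$ therefore approaches the union of the lifts to
$T^1A$ of the oriented walls. These lifts form a disjoint, locally finite,
$W_A$-invariant family, so they are uniformly separated. Hence $\dot c(t)$
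approaches a single one, and $\xi$ is an endpoint of that wall. Uniqueness
follows from (1).
\end{proof}

\subsection{Projection to an edge}

Let $e$ be an edge and $x$ an interior point of $e$. Let $Z_e$ be the set of
$\zeta\in\p\De$ such that $x\zeta$ starts along $e$. For $\zeta\notin Z_e$, let
$p_e(\zeta)$ be the chamber into which $x\zeta$ starts. The set $Z_e$ is closed
and consists of singular points, and $p_e$ is locally constant on its
complement. Looking in an apartment that contains $e$ and $x\zeta$, we see that
$Z_e$ and $p_e$ do not depend on $x$, and that the following holds.

\begin{itemize}
\item[(P)] Let $w$ be an endpoint of $e$ and $u\in\Link(w)$ the direction of
$e$. Then $p_e(\zeta)$ is defined exactly when $0<d(u,\log_w\zeta)<\pi$, and it
is the first edge of the shortest path from $u$ to $\log_w\zeta$. In
particular, if $\log_w\zeta$ lies in an open edge of $\Link(w)$, then
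$p_e(\zeta)$ is defined and depends only on that open edge.
\end{itemize}

\section{Combinatorial cross ratio}\label{cross}

In this section we recall the cross ratio of \cite{Bo1,Bo2,X1} and check that
it detects walls.

\subsection{Definition}

Give an edge labeled $i$ the weight $\log q_i$. By (B2), all edges of a wall
$L$ have the same weight $l(L)>0$. For chambers $X,Y$, let $|X-Y|$ be the least
total weight of the edges crossed by a gallery from $X$ to $Y$. If $A$ is an
apartment containing $X$ and $Y$, then
\begin{equation}\label{dist}
|X-Y|=\sum\{\,l(L): L\text{ is a wall of $A$ separating $X$ from $Y$}\}.
\end{equation}
Indeed, any gallery can be retracted into $A$, where it crosses all these
walls, and the gallery along a generic segment crosses only these, once each.
Consequently
\begin{equation}\label{add}
|X-Y|=|X-D|+|D-Y|
\end{equation}
whenever a segment from the interior of $X$ to the interior of $Y$ meets the
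interior of the chamber $D$. Fix a chamber $C$ and put
$\{X|Y\}=\frac12(|X-C|+|Y-C|-|X-Y|)$.

\begin{Le}\label{const}
If $\xi\ne\eta$ are regular, then $\{X|Y\}$ takes a single value
$\{\xi|\eta\}$ for all chambers $X$ close enough to $\xi$ and $Y$ close enough
to $\eta$.
\end{Le}

\begin{proof}
Let $o$ be an interior point of $C$. By Lemma~\ref{sing}(2), the asymptotic
geodesics $o\xi$ and $\eta\xi$ meet the interior of a common chamber $D$. For
$X$ near $\xi$ and $Y$ near $\eta$, \eqref{add} gives
$|X-C|-|X-Y|=|D-C|-|D-Y|$. So $\{X|Y\}$ does not depend on $X$. By symmetry it
does not depend on $Y$.
\end{proof}

A quadruple is \emph{regular} if it consists of four distinct regular points.
Its \emph{combinatorial cross ratio} is
\[
\{\xi_1\xi_2\eta_1\eta_2\}
=\{\xi_1|\eta_2\}+\{\xi_2|\eta_1\}-\{\xi_1|\eta_1\}-\{\xi_2|\eta_2\}.
\]
By Lemma~\ref{const} this is locally constant on regular quadruples, and for
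chambers $X_j$ near $\xi_j$ and $Y_j$ near $\eta_j$ it equals
\begin{equation}\label{cr}
\tfrac12\bigl(|X_1-Y_1|+|X_2-Y_2|-|X_1-Y_2|-|X_2-Y_1|\bigr).
\end{equation}

The hypothesis of Theorem~\ref{main} is that almost every quadruple and its
image are regular and have the same cross ratio. The measure on $\p\De_1$ is
the Hausdorff measure of Bourdon's combinatorial metric \cite{Bo2}. We use only
that it is positive on nonempty open sets, so that these quadruples are dense.

\subsection{Walls are detected by the cross ratio}

\begin{Le}\label{detect}
A line $\xi\eta$ is a wall if and only if every neighborhood of
$(\xi,\xi,\eta,\eta)$ contains a regular quadruple with nonzero cross ratio.
\end{Le}

\begin{proof}
If $\xi\eta$ is not a wall, it meets the interior of a chamber $D$. Then
\eqref{add} holds for all $X$ near $\xi$ and $Y$ near $\eta$, so \eqref{cr}
vanishes.

Let $L=\xi\eta$ be a wall and $A$ an apartment containing it. By local
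finiteness there are arbitrarily small convex neighborhoods $U,V$ of $\xi,\eta$
in $A\cup\p A$ such that no other wall of $A$ meets both. By
Lemma~\ref{sing}(2), only countably many points of $\p A$ are singular. Choose
regular points $\xi_j\in U$ and $\eta_j\in V$, with $\xi_1,\eta_1$ on one side
of $L$ and $\xi_2,\eta_2$ on the other. Compute \eqref{cr} in $A$ by means of
\eqref{dist}. A wall contributes only if it separates $X_1$ from $X_2$ and also
$Y_1$ from $Y_2$. So only $L$ contributes, and the result is $-l(L)\neq0$.
\end{proof}

\begin{Prop}\label{reduce}
Let $h:\p\De_1\to\p\De_2$ be a homeomorphism. Suppose that on a dense set
$\mathcal Q$ of regular quadruples with regular images, $h$ multiplies the
cross ratio by a positive constant. Then $h$ preserves walls.
\end{Prop}

\begin{proof}
The cross ratio is locally constant. So the criterion of Lemma~\ref{detect} can
be tested on $\mathcal Q$ in $\De_1$ and on the dense set $h(\mathcal Q)$ in
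$\De_2$.
\end{proof}

Thus Theorem~\ref{main} follows from Theorem~\ref{walls}.

\section{The image of an apartment}\label{image}

In this section we characterize the boundaries of apartments in terms of walls.

\begin{Def}
A topological circle $\gamma\subset\p\De$ is \emph{paired} if every singular
point of $\gamma$ is joined by a wall to exactly one other point of $\gamma$. A
wall with both endpoints on $\gamma$ is a \emph{chord}.
\end{Def}

The boundary of an apartment is paired, by convexity and Lemma~\ref{sing}(2).
The converse is the main point of the paper.

\begin{Prop}\label{circle}
Every paired circle is the boundary of an apartment.
\end{Prop}

Fix a paired circle $\gamma$. If an edge $e$ lies on a chord $\xi\eta$, then
\begin{equation}\label{two}
Z_e\cap\gamma=\{\xi,\eta\}.
\end{equation}
To see this, let $x$ be the midpoint of $e$ and let $\zeta\in Z_e\cap\gamma$.
The ray $x\zeta$ starts along $e$, say towards $\xi$. Then $\eta x\cup x\zeta$
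is a wall, so $\zeta=\xi$.

By \eqref{two}, $p_e$ is constant on each of the two arcs of
$\gamma-\{\xi,\eta\}$. We call an edge $e$ \emph{good} if it lies on a chord
and these two values of $p_e$ are different. The two chambers are then called
the \emph{sides} of $e$.

\begin{Le}\label{seed}
There is a good edge.
\end{Le}

\begin{proof}
Take distinct $\alpha,\beta\in\gamma$, an apartment containing $\alpha\beta$,
and a wall of that apartment separating $\alpha$ from $\beta$. An edge $e_0$ of
this wall satisfies $p_{e_0}(\alpha)\ne p_{e_0}(\beta)$.

Say that $p_e$ is \emph{constant near} $\omega\in\gamma$ if it is defined and
constant on a punctured neighborhood of $\omega$ in $\gamma$. If $p_{e_0}$ were
constant near every point, it would extend to a locally constant function on
the connected set $\gamma$, which is impossible. So it is not constant near
some $\omega$, and necessarily $\omega\in Z_{e_0}$. Let $e_0,e_1,\dots$ be the
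successive edges along the ray from the midpoint of $e_0$ to $\omega$.

Suppose that $p_{e_{n+1}}$ is constant near $\omega$, with value $D$, and let
$w=e_n\cap e_{n+1}$. The direction of $e_{n+1}$ at $w$ is $\log_w\omega$. So by
(P) and continuity, $\log_w$ maps a punctured neighborhood of $\omega$ into the
open edge $D$ of $\Link(w)$. By (P) again, $p_{e_n}$ is constant near $\omega$.

By induction, no $p_{e_n}$ is constant near $\omega$. For large $n$ the edge
$e_n$ lies on the chord ending at $\omega$, by Lemma~\ref{sing}(1). It is then
good.
\end{proof}

\begin{Le}\label{local}
Let $w$ be an endpoint of a good edge. Then $\log_w(\gamma)$ is a circuit of
length $2\pi$. Every edge at $w$ whose direction lies on this circuit is good,
and its sides are the two edges of the circuit at that direction.
\end{Le}

\begin{proof}
Let $u\in\Link(w)$ be the direction of the good edge. By \eqref{two}, exactly
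one point $\xi\in\gamma$ is mapped to $u$. By (P), the points of $\gamma$ just
before and just after $\xi$ are mapped into two different edges at $u$. The set
$\log_w(\gamma-\{\xi\})$ is path connected and avoids $u$. Hence
$\log_w(\gamma)$ contains a circuit $K$.

Since the link has girth $2\pi$, traveling a distance $\pi$ along $K$ from a
vertex leads to an opposite vertex. Any two points of $\gamma$ mapped to
opposite vertices are joined by a wall. As $\gamma$ is paired, this has two
consequences. First, the two ways of traveling lead to the same vertex, so $K$
has length $2\pi$. Second, each vertex of $K$ has exactly one preimage in
$\gamma$.

If $K$ has $2m$ vertices, their preimages cut $\gamma$ into $2m$ open arcs.
Each arc is mapped into one component of the complement, in $\Link(w)$, of the
vertices of $K$. The $2m$ open edges of $K$ are such components, and all of
them are in the image. So the arcs correspond bijectively to the open edges of
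$K$, and $\log_w(\gamma)=K$.

Finally, let $e$ be an edge at $w$ with direction $a\in K$. The preimages of
$a$ and of its opposite in $K$ span a chord containing $e$. The two arcs next
to the preimage of $a$ are mapped to the two edges of $K$ at $a$. By (P), $e$
is good and these are its sides.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{circle}]
Let $A$ be a component of the union of the sides of all good edges. It exists
by Lemma~\ref{seed}. If a chamber $D$ is a side of a good edge, then
Lemma~\ref{local}, applied at the vertices of $D$ in turn, shows that every
edge of $D$ is good and has $D$ as a side. Hence at each vertex $w$ of $A$, the
link of $A$ is the circuit $\log_w(\gamma)$, of length $2\pi$.

So $A$ is a closed, connected, locally convex subset of $\De$, and it is
locally isometric to $\mathbb H^2$. It is therefore convex
\cite[II.4.14]{BH}, and isometric to $\mathbb H^2$. It is tiled by copies of
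$R$, and adjacent tiles are mirror images as labeled polygons. Thus $A$ is an
apartment.

A ray from a point of $A$ to $\zeta\in\gamma$ cannot leave $A$. At a vertex $w$
its direction lies in $\log_w(\gamma)$, and at an interior point of an edge $e$
it continues along $e$ or into a side of $e$. So the circle $\gamma$ is
contained in the circle $\p A$, and they are equal.
\end{proof}

\section{Extension over one apartment}\label{plane}

In this section $A$ and $A'$ are apartments of two Fuchsian buildings, and
$h:\p A\to\p A'$ is a homeomorphism that preserves walls. For a wall
$L=\xi\eta$ of $A$ we write $L'=h(\xi)h(\eta)$, and $r_L$ for the reflection
in $L$. For a half-apartment $H\subset A$, we write $H'$ for the half-apartment
of $A'$ with $\p H'=h(\p H)$.

\begin{Le}\label{refl}
For every wall $L$ of $A$ we have $hr_Lh^{-1}=r_{L'}$ on $\p A'$.
\end{Le}

\begin{proof}
Let $L=\xi\eta$, and order the two arcs $I_1,I_2$ of $\p A-\{\xi,\eta\}$ from
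$\xi$ to $\eta$. Let $E_j$ be the set of endpoints in $I_j$ of the walls
crossing $L$. By local finiteness, $E_j$ has no accumulation point in $I_j$. So
an orientation-preserving homeomorphism of $\p A$ that preserves walls and
fixes $\xi$ and $\eta$ shifts the ordered set $E_j$ by some number $n_j$ of
places.

Apply this to $g=sr_L$, where $s=h^{-1}r_{L'}h$. Since $s$ and $r_L$ are
involutions, $r_Lgr_L=g^{-1}$. Since $r_L$ maps $E_1$ onto $E_2$ and preserves
the order, it follows that $n_2=-n_1$. Suppose $n_1\ne0$, and let $M$ be a wall
crossing $L$. Then one endpoint of $g^k(M)$ tends to $\xi$ and the other to
$\eta$ as $k\to\infty$, contrary to local finiteness. Hence $g$ fixes the
endpoints of all walls crossing $L$.

If $g$ fixes the endpoints of two crossing walls $M$ and $N$, then its two
shifts along $N$ vanish, so it fixes the endpoints of all walls crossing $N$.
As $A^{(1)}$ is connected, $g$ fixes the endpoints of every wall. These are
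dense, so $g$ is the identity.
\end{proof}

\begin{Prop}\label{apt}
There is a unique isomorphism $f_A:A\to A'$ such that $f_A(H)=H'$ for every
half-apartment $H\subset A$. Its boundary map is $h$.
\end{Prop}

\begin{proof}
By Lemma~\ref{refl}, conjugation by $h$ is an isomorphism $W_A\to W_{A'}$. It
matches the orientation-preserving elements. The vertices of an apartment
correspond bijectively to the maximal finite groups of rotations in its
reflection group. So there is a bijection $f_A$ between the vertex sets such
that $h$ conjugates the rotations about $v$ to those about $f_A(v)$.

Let $\sigma\in W_A$ be a nontrivial rotation about $v$ and let $L$ be a wall.
The position of $v$ relative to $L$ can be read from the action of
$\sigma r_L$ on $\p A$, as follows. If $v\in L$, then $\sigma r_L$ is a
reflection. If $v\notin L$, it is not, because a rotation that is a product of
two reflections has its center on both mirrors. In this case $\sigma r_L$ is a
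glide reflection taking $r_L(v)$ to $v$. Its axis passes through the midpoint
$x$ of these two points, and the forward direction of the axis makes an acute
angle with $xv$. Since $xv$ is perpendicular to $L$ at $x$, the attracting
fixed point of $\sigma r_L$ lies strictly on the same side of $L$ as $v$.

Conjugation by $h$ preserves involutions and attracting fixed points. Hence
$v\in H$ if and only if $f_A(v)\in H'$, for every half-apartment $H$. The
vertex sets of chambers are the maximal sets of vertices no two of which are
strictly separated by a wall. The vertex sets of edges are their two-element
intersections. So $f_A$ defines an isomorphism, and $f_A(H)=H'$.

It is unique because every vertex is the intersection of two walls. Its
boundary map is $h$ because every point of $\p A$ is the intersection of the
arcs $\p H$ containing it.
\end{proof}

\section{Extension over the building}\label{glue}

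In this section we prove Theorem~\ref{walls}. Let $h:\p\De_1\to\p\De_2$
preserve walls. For each apartment $A\subset\De_1$ the circle $h(\p A)$ is
paired, so by Proposition~\ref{circle} it bounds an apartment
$A'\subset\De_2$. Proposition~\ref{apt} gives an isomorphism $f_A:A\to A'$. We
have to show that these maps are compatible.

\begin{Le}\label{half}
If apartments $A_1,A_2\subset\De_1$ share a half-apartment $H$, then $f_{A_1}$
and $f_{A_2}$ agree on the vertices of $H$.
\end{Le}

\begin{proof}
Both maps take $H$ onto the convex hull $H'$ of $h(\p H)$. Let $v\in H$ be a
vertex and $M_1$ a wall of $A_1$ through $v$. One of the two rays of $M_1$ from
$v$ lies in $H$, hence on a wall $M_2$ of $A_2$. By Lemma~\ref{sing}(1), $M_1'$
and $M_2'$ share a ray in the half-plane $H'$, so $M_1'\cap H'=M_2'\cap H'$.
Therefore $f_{A_2}(v)\in M_1'$. This holds for every wall $M_1$ of $A_1$
through $v$, so $f_{A_2}(v)=f_{A_1}(v)$.
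\end{proof}

\begin{Le}\label{all}
If apartments $A,B\subset\De_1$ contain a vertex $v$, then $f_A(v)=f_B(v)$.
\end{Le}

\begin{proof}
By passing through a third apartment, we may assume that $A$ and $B$ share a
chamber $D_0\ni v$. List the chambers of $B$ as $D_0,D_1,\dots$, so that each
one after $D_0$ is adjacent to an earlier one. We construct apartments
$A=A_0,A_1,\dots$ such that
\[
D_0\cup\dots\cup D_n\subset A_n\qquad\text{and}\qquad f_{A_n}(v)=f_A(v).
\]

If $D_{n+1}\subset A_n$, put $A_{n+1}=A_n$. Otherwise let $e$ be an edge shared
by $D_{n+1}$ and some $D_j$ with $j\le n$. Let $H\supset D_j$ be the
half-apartment of $A_n$ bounded by the wall through $e$. Then
$A_n\cap B\subset H$. Indeed, a segment from the midpoint of $e$ to a point of
$(A_n\cap B)-H$ would start into a chamber of $A_n\cap B$ at $e$ other than
$D_j$, and this could only be $D_{n+1}$. By (B3) there is an apartment
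$A_{n+1}\supset H\cup D_{n+1}$. Lemma~\ref{half} gives
$f_{A_{n+1}}(v)=f_{A_n}(v)$.

Now let $L$ be a wall of $B$ through $v$. The apartments $A_n$ contain longer
and longer segments of $L$ centered at $v$. These extend to walls
$L_n\subset A_n$ whose endpoints converge to those of $L$. Every $L_n'$ passes
through $f_A(v)$. Since $h$ is continuous, so does $L'$. As $L$ was arbitrary,
$f_A(v)=f_B(v)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{walls} and~\ref{main}]
Every cell lies in an apartment and is determined by its vertices. So by
Lemma~\ref{all} the maps $f_A$ fit together to a map $f:\De_1\to\De_2$. The
same construction for $h^{-1}$ glues the maps $f_A^{-1}$, so $f$ is an
isomorphism. Its boundary map agrees with $h$ on every $\p A$, hence
everywhere. This proves Theorem~\ref{walls}, and Theorem~\ref{main} follows by
Proposition~\ref{reduce}.
\end{proof}

\section{Bourdon's step and Mostow rigidity}\label{group}

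In this section we prove Theorem~\ref{mostow}. Let $G$ act properly and
cocompactly on $\De_1$ and $\De_2$. Then $G$ is a nonelementary hyperbolic
group, and there is an equivariant homeomorphism $h:\p\De_1\to\p\De_2$. We need
the following weak form of the result of Bourdon \cite{Bo1,Bo2} that is quoted
in \cite[Section 4]{X1}.

\begin{Prop}\label{bourdon}
The map $h$ satisfies the hypothesis of Proposition~\ref{reduce}.
\end{Prop}

\begin{proof}[Proof of Theorem~\ref{mostow}]
By Propositions~\ref{bourdon} and~\ref{reduce} and Theorem~\ref{walls}, $h$ is
the boundary map of an isomorphism $f$. Isomorphisms preserve opposition in
links, so they take walls to walls. Since every vertex is the intersection of
two walls, an isomorphism is determined by its boundary map. Hence
$gfg^{-1}=f$ for all $g\in G$. Finally, $f$ preserves the angles of the
chambers, and a normal polygon is determined by its angles
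\cite[Theorem 7.16.2]{Bea}. So $f$ is an isometry if the chambers are normal.
\end{proof}

It remains to prove Proposition~\ref{bourdon}. We use a discrete form of
Bourdon's length--area argument, followed by Otal's method \cite{O} of
recovering cross ratios from translation lengths.

\subsection{Two facts about hyperbolic groups}

Let a nonelementary hyperbolic group $\Gamma$ act properly and cocompactly by
isometries on a proper geodesic space with base point $o$. Put $|g|=d(o,go)$.
The \emph{growth rate} $\delta>0$ of the action is the critical exponent of
$\sum_g e^{-s|g|}$.

\begin{itemize}
\item[(H1)] (Coornaert \cite[Sections 5 and 6]{Co}.) The boundary carries a
finite measure of full support such that, for each $b$, the shadow from $o$ of
any ball $B(x,b)$ has measure at most $K_b\,e^{-\delta d(o,x)}$, where $K_b$ is
independent of $x$.
\item[(H2)] (Cantrell--Tanaka \cite{CT}.) Given two such actions of $\Gamma$,
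suppose that
\[
\sum_{g\in\Gamma} e^{-t\delta_1|g|_1-(1-t)\delta_2|g|_2}=\infty
\]
for some $0<t<1$. Then $\delta_1|g|_1-\delta_2|g|_2$ is bounded.
\end{itemize}

In the language of \cite{CT}, the hypothesis of (H2) forces the convex
Manhattan curve to contain the segment from $(\delta_1,0)$ to $(0,\delta_2)$.
Its slope at the axis gives the mean distortion, so \cite[Theorem 1.2]{CT}
applies. (Adding $1$ to the distances between distinct elements turns the orbit
pseudometrics into metrics, as required there.)

\subsection{A length estimate}

Let $\De$ be a Fuchsian building, $C$ a chamber of an apartment $A$, $o$ the
center of $C$, and $\rho$ the retraction of (B4). For $x\in\De$, let $|x|$ be
the least value of $|C-X|$ over the chambers $X\ni x$. Then $|\rho(x)|=|x|$.

Let $\tau$ be the growth rate of $W_A$ on the weighted dual graph of $A$. By
(B4) and \eqref{dist}, there are exactly $e^{|C-X|}$ chambers over each chamber
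$X\subset A$. So the series $\sum_{D\subset\De}e^{-s|C-D|}$ has critical
exponent $1+\tau$.

\begin{Le}\label{length}
For every $b>0$ there is $c>0$ with the following property. If
$x_0,\dots,x_N\in\De$ satisfy $d(o,x_j)>2b+1$, $d(x_j,x_{j+1})< b$ and
$d(o,x_0x_N)\le b$, then $\sum_j e^{-\tau|x_j|}\ge c$.
\end{Le}

\begin{proof}
Project the broken geodesic through the $x_j$ radially to the sphere $S$ of
radius $b+1$ about $o$. Since $d(x_0,x_N)\ge d(o,x_0)+d(o,x_N)-2b$, the ends of
the projected path are at least $2$ apart. The image of this path under $\rho$
has diameter bounded below in terms of $b$. Otherwise a Hausdorff limit would
give a nontrivial continuum in $S$ collapsed by $\rho$, whereas $\rho$ is
finite-to-one.

The map $\rho$ commutes with radial projection. So the shadows of the balls
$B(\rho(x_j),b)\subset A$ cover an arc of $\p A$ whose visual angle is bounded
below. Now apply (H1) to the weighted dual graph of $A$. The measure of the arc
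is bounded below, and by the Morse lemma the $j$-th shadow has measure at most
a constant times $e^{-\tau|x_j|}$.
\end{proof}

\subsection{Proof of Proposition~\ref{bourdon}}

We use the notation above in $\De_i$, with the subscript $i$. By symmetry we
may assume $\tau_1\le\tau_2$. Put $|g|_i=|C_i-gC_i|$. The growth rate of $G$ on
the weighted dual graph of $\De_i$ is $\delta_i=1+\tau_i$.

\emph{Step 1: the function $u(g)=\delta_1|g|_1-\delta_2|g|_2$ is bounded.}
For each chamber $D\subset\De_1$ choose $g_D\in G$ with $g_Do_1$ at uniformly
bounded distance from $D$. Fix a line in $A_1$ through $o_1$. Let
$X_0,\dots,X_N$ be a gallery of distinct chambers of $A_1$ that joins the two
halves of this line and stays far from $o_1$. Consider its lifts, that is, the
galleries $D_0,\dots,D_N$ in $\De_1$ with $\rho_1(D_j)=X_j$.

The retraction is $1$-Lipschitz and preserves distances to $o_1$, so some
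segment from $D_0$ to $D_N$ passes through $o_1$. By the Morse lemma, the
points $g_{D_j}o_2$ satisfy the hypotheses of Lemma~\ref{length} in $\De_2$,
with $b$ independent of the gallery and of the lift. Hence
$\sum_je^{-\tau_2|g_{D_j}|_2}\ge c$.

By (B4), each of the $e^{|C_1-X_j|}$ chambers over $X_j$ occurs in the same
number of lifts. Averaging over the lifts gives
\[
\sum_{j=0}^N\ \sum_{\rho_1(D)=X_j}e^{-|C_1-D|-\tau_2|g_D|_2}\ge c .
\]
There are infinitely many such galleries with no chamber in common. The map
$D\mapsto g_D$ has fibers of bounded size, and $|C_1-D|-|g_D|_1$ is bounded.
Therefore $\sum_ge^{-|g|_1-\tau_2|g|_2}=\infty$. For $t=1/\delta_2$ we have
$t\delta_1\le1$ and $(1-t)\delta_2=\tau_2$. So $u$ is bounded, by (H2).

\emph{Step 2: cross ratios.}
Identify both boundaries with $\p G$. In each building the singular set is the
countable union of the closed sets $Z_e$. These have empty interior, since they
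meet the boundary of each apartment in a countable set. By Baire's theorem, the
set $\Omega$ of points that are regular in both buildings is dense.

For $g,k\in G$ put $P(g,k)=\delta_1\{gC_1|kC_1\}-\delta_2\{gC_2|kC_2\}$. Then
\begin{equation}\label{coc}
u(gk)=u(g)+u(k)-2P(g^{-1},k).
\end{equation}
Let $\xi\ne\eta$ be in $\Omega$. By Lemma~\ref{const}, $P$ takes a constant
value $P(\xi,\eta)$ near $(\xi,\eta)$. There are sequences with $g_n\to\xi$ and
$g_n^{-1}\to\eta$, because the pairs of fixed points of loxodromic elements are
dense. Any such sequence converges to $\xi$ locally uniformly on
$(G\cup\p G)-\{\eta\}$. In particular $g_n^j\to\xi$ uniformly in $j\ge1$. For
large $n$, \eqref{coc} thus gives
\[
u(g_n^{j+1})-u(g_n^j)=u(g_n)-2P(\xi,\eta)\qquad\text{for all }j\ge1 .
\]
Since $u$ is bounded, $u(g_n)=2P(\xi,\eta)$ for large $n$.

Now let $\xi_1,\xi_2,\eta_1,\eta_2\in\Omega$ be distinct. Choose sequences with
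$a_n\to\xi_1$, $a_n^{-1}\to\eta_2$, $b_n\to\xi_2$ and $b_n^{-1}\to\eta_1$. Then
$a_nb_n\to\xi_1$ and $(a_nb_n)^{-1}\to\eta_1$. For large $n$, \eqref{coc}
applied to $a_n$ and $b_n$ becomes
\[
P(\xi_1,\eta_1)=P(\xi_1,\eta_2)+P(\xi_2,\eta_1)-P(\xi_2,\eta_2).
\]
This says that $h$ multiplies $\{\xi_1\xi_2\eta_1\eta_2\}$ by
$\delta_1/\delta_2$. \qed

\end{document}
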